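\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Orb}{\mathcal O}
\newcommand{\C}{\mathcal C}

\title[Khintchine--Sullivan laws in variable curvature]
{Khintchine--Sullivan laws for the Liouville measure\\ in variable negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Sullivan's Khintchine-type theorem and logarithm law for the Liouville measure on finite volume manifolds of pinched negative curvature, under a growth bound on the derivative of the curvature. We also obtain an almost sure asymptotic formula for the time spent in arbitrary shrinking subsets.
\end{abstract}

\maketitle

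\section{Introduction}

The geometric side of metric number theory begins with the observation that good rational approximations to a real number correspond to deep excursions of a geodesic into the cusp of the modular surface. Khintchine's theorem \cite{Kh} thereby becomes a statement about almost every geodesic, and in 1982 Sullivan \cite{Su} showed that this statement does not depend on arithmetic. We quote it in the form given in \cite{KM}. Here $\gamma_v$ is the geodesic with initial unit vector $v$.

\begin{thm}[Sullivan \cite{Su}]\label{sullivan}
Let $M$ be a non-compact hyperbolic $n$-manifold of finite volume, let $x_0\in M$, and let $\{r_j\}_{j\ge1}$ be real numbers. For every $x\in M$, the inequality $d(x_0,\gamma_v(j))\ge r_j$ has infinitely many solutions for almost no or almost every direction $v$ at $x$, according to
$$
\sum_{j\ge 1}e^{-(n-1)r_j}<\infty\ \ \text{or}\ =\infty.
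$$
\end{thm}

\begin{cor}[Logarithm law \cite{Su}]\label{sullivanlog}
For $M$ as above and almost every $v$,
$$
\limsup_{t\to\infty}\frac{d(x_0,\gamma_v(t))}{\log t}=\frac1{n-1}.
$$
\end{cor}

Kleinbock \& Margulis \cite{KM} extended these results to locally symmetric spaces, using exponential decay of matrix coefficients. In constant curvature the cusp has also been replaced by other targets: by shrinking balls in the work of Maucourant \cite{Mau}, and by general shrinking sets, in discrete time, in the work of Kelmer \cite{Ke}.

A second line of development concerns the Patterson measure. Stratmann \& Velani \cite{SV} treated geometrically finite hyperbolic manifolds. Hersonsky \& Paulin \cite{HP04} passed to variable curvature under a hypothesis on the growth of the parabolic subgroups; see also Bray \& Tiozzo \cite{BT}. For spiraling around compact convex sets there are Khintchine-type theorems of Hersonsky \& Paulin \cite{HP10} and, for Gibbs measures, of Paulin \& Pollicott \cite{PP}.

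In variable curvature, however, the geodesics which are typical for the Patterson measure usually form a Lebesgue null set. On a closed surface this happens whenever the curvature is not constant \cite{Ka}. For Lebesgue typical geodesics, Galatolo \& Nisoli \cite{GN} and Dolgopyat, Fayad \& Liu \cite{DFL} proved laws for visits to small balls in compact manifolds, where the flow mixes exponentially. For general cusps we know of no published rate of mixing, and no analogue of Theorem \ref{sullivan} or even of Corollary \ref{sullivanlog}. The purpose of this paper is to prove these analogues. The cusps may decay irregularly, nothing is assumed about the parabolic subgroups, and mixing is not used.

\section{The Setting and Main Results}

\subsection{The setting}
Let $M$ be a connected complete Riemannian manifold of dimension $n\ge2$ and finite volume, and fix $x_0\in M$. We assume throughout that the sectional curvature $K$ and the curvature tensor $R$ satisfy
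\begin{equation}\label{hyp}
-b^2\le K\le-1,\qquad |\nabla R|(x)\le b\,e^{\theta d(x_0,x)}
\end{equation}
for some $b\ge1$ and $0\le\theta<1$. The case $\theta=0$ is the usual hypothesis in the ergodic theory of the Liouville measure, see \cite[Chapter 7]{PPS}. After rescaling, every closed negatively curved manifold satisfies \eqref{hyp}.

\begin{itemize}
\item Let $\mu$ be the volume, normalized so that $\mu(M)=1$, and let $\sigma_x$ be the round probability measure on the unit tangent sphere $S_x$. The Liouville measure $dm=d\sigma_x\,d\mu(x)$ on the unit tangent bundle $\pi:SM\to M$ is invariant under the geodesic flow $\phi_t$.
\item Write $M=\Gamma\backslash X$ with $X$ simply connected. Measures and functions are lifted to $X$ and $SX$ without change of notation.
\item Fix a $\Gamma$-invariant family of disjoint open horoballs whose complement $X_0$ has compact image $M_0$ in $M$, see \cite{Eb}. The family is empty if $M$ is compact. By shrinking the horoballs, $M_0$ can be made to contain any given compact set.
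\item Let $h=d(\cdot,M_0)$ be the depth. It differs from $d(x_0,\cdot)$ by a bounded amount.
\end{itemize}

\subsection{Shrinking targets}
Two visits to a target can be strongly correlated if they are close in time or belong to the same excursion. The following definitions isolate such visits.

\begin{dfn}[Local pair]
A pair of times $(s,t)$ is local for $v\in SM$ if $|s-t|<1$, or if $\gamma_v$ avoids $M_0$ on the closed interval between $s$ and $t$.
\end{dfn}

\begin{dfn}[Admissible weight]
A Borel function $f:M\to[0,\infty)$ is admissible if $\int f(1+h)^2d\mu<\infty$ and there are a Borel function $\psi:M\to\R$ and a constant $c_f$ such that
\begin{equation}\label{adm}
\int_{S_x}\int f(\gamma_v(t))\,dt\,d\sigma_x(v)\le c_f\quad\text{whenever}\ f(x)>0.
\end{equation}
The inner integral is over those $t>0$ for which $(0,t)$ is local and $\psi(\gamma_v(t))\ge\psi(x)$.
\end{dfn}

The basic example is $f\equiv1$ (Lemma \ref{moment}). In that case the next theorem gives the time spent in an arbitrary shrinking family of Borel sets.

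\begin{thm}[Shrinking targets]\label{main}
There is $\delta\in(0,1)$ with the following property. Let $f$ be admissible, let $\{\Omega_t\}_{t\ge0}$ be a non-increasing family of Borel subsets of $M$, and put
$$
S_T(v)=\int_0^T(f1_{\Omega_t})(\gamma_v(t))\,dt,\qquad \Psi(T)=\int_0^T\int_{\Omega_t}f\,d\mu\,dt.
$$
Then, with a constant independent of $T$ and of the family,
\begin{equation}\label{var}
\int\big(S_T-\Psi(T)\big)^2dm\ll_f\Psi(T)^{2-\delta}\quad\text{whenever}\ \Psi(T)\ge1.
\end{equation}
If $\Psi(\infty)<\infty$, then $S_\infty<\infty$ almost everywhere. If $\Psi(\infty)=\infty$, then for $m$-almost every $v$,
$$
S_T(v)=\Psi(T)+O_v\big(\Psi(T)^{1-\delta/4}\big)\quad\text{as}\ T\to\infty.
$$
\end{thm}

Our principal application of the estimates behind Theorem \ref{main} is Sullivan's theorem in variable curvature. For $r\in\R$ let
$$
V(r)=\mu\{x\in M:d(x_0,x)>r\}.
$$

\begin{thm}\label{cusp}
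Let $M$ be non-compact and let $\{r_j\}_{j\ge1}$ be any sequence of real numbers. For every $x\in M$ and $\sigma_x$-almost every $v$,
$$
\limsup_{j\to\infty}\big(d(x_0,\gamma_v(j))-r_j\big)=
\begin{cases}-\infty&\text{if}\ \ \sum_jV(r_j)<\infty,\\ +\infty&\text{if}\ \ \sum_jV(r_j)=\infty.\end{cases}
$$
In particular, if $r:[0,\infty)\to\R$ is non-decreasing, then $d(x_0,\gamma_v(t))>r(t)$ holds at arbitrarily large times for almost no or almost every $v\in S_x$, according to
$$
\int_0^\infty V(r(t))\,dt<\infty\ \ \text{or}\ =\infty.
$$
\end{thm}

\begin{cor}[Logarithm law]\label{loglaw}
Let $M$ be non-compact and $D_T(v)=\max_{0\le t\le T}d(x_0,\gamma_v(t))$. For every $x\in M$ and $\sigma_x$-almost every $v$,
\begin{equation}\label{limit}
\lim_{T\to\infty}\frac{-\log V(D_T(v))}{\log T}=1.
\end{equation}
Hence, if $\kappa_-$ and $\kappa_+$ are the lower and upper limits of $-r^{-1}\log V(r)$ as $r\to\infty$,
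$$
\limsup_{t\to\infty}\frac{d(x_0,\gamma_v(t))}{\log t}=\frac1{\kappa_-},\qquad
\liminf_{T\to\infty}\frac{D_T(v)}{\log T}=\frac1{\kappa_+}.
$$
\end{cor}

An unbounded weight gives a second application. When $\Sigma$ is a point, it extends Maucourant's theorem \cite{Mau} to variable curvature.

\begin{thm}\label{sub}
Let $\Sigma\subset M$ be a compact smooth submanifold, without boundary, of codimension $k\ge2$, and let $r:[0,\infty)\to(0,\infty)$ be non-increasing. Then $d(\gamma_v(t),\Sigma)<r(t)$ holds at arbitrarily large times for $m$-almost no or $m$-almost every $v$, according to
$$
\int_0^\infty r(t)^{k-1}dt<\infty\ \ \text{or}\ =\infty.
$$
\end{thm}

\begin{rem}\rm
The numbers $\kappa_\pm$ can differ. As in \cite{DOP}, replace the metric in the cusps of a hyperbolic manifold by $dr^2+e^{-2u(r)}ds^2$, with $ds^2$ flat. If $u'$ moves slowly between $2$ and $3$, and stays at each value for sufficiently long intervals, then \eqref{hyp} holds after rescaling and $\kappa_-<\kappa_+$. So $D_T/\log T$ need not converge, although the limit \eqref{limit} exists. We do not know whether the condition on $\nabla R$ can be removed, and our exponent $\delta$ is not expected to be optimal.
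\end{rem}

\medskip
\noindent{\bf Plan of the Paper.}
Theorem \ref{main} is proved in \S\ref{proof}, Theorem \ref{cusp} and Corollary \ref{loglaw} in \S\ref{exc}, and Theorem \ref{sub} in \S\ref{app}. The central estimate is \eqref{count}. It bounds the number of geodesic segments between two points, each weighted by an inverse Jacobian, with the sharp leading constant and uniformly as the two points go into the cusps. For fixed endpoints, counting with Gibbs weights is studied in \cite{PPS}, and our distortion bounds are versions of the Gibbs estimates used there. The proof of \eqref{count} combines a finite-time form of Hopf's argument \cite{Ho}, a doubling argument for variances of the kind used by Ibragimov \cite{Ib}, and the counting of orbit points in opposite cones due to Margulis \cite{Mar} and Roblin \cite{Ro}.

\medskip
The following conventions are used below.
\begin{itemize}
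\item $\ll$, $\asymp$, $O(\cdot)$: the constants depend only on $M$ and the fixed choices, unless a subscript says otherwise. The constant $C$ may increase from line to line.
\item $[x,y]$: the oriented geodesic segment in $X$. For a function $\Phi$ on $SX$, $\int_{[x,y]}\Phi$ is the integral over its unit tangent vectors with respect to length.
\item $\|\Phi\|$: the supremum of $|\Phi|$ plus its Lipschitz constant for the Sasaki metric; $\|\cdot\|_2$: the norm of $L^2(SM,m)$.
\end{itemize}

\section{Proof of the Shrinking Target Theorem}\label{proof}

We recall some comparison geometry, see \cite{HI}. Comparison with the hyperbolic plane gives
\begin{equation}\label{angle}
\sin\big(\tfrac12\angle_p(x,y)\big)\cdot\cosh d(p,[x,y])\le1.
\end{equation}
On the orthogonal complement of its gradient, the Hessian of $d(x,\cdot)$ at distance $t$ lies between $\coth t$ and $b\coth bt$. Busemann functions are $C^2$, and for them the bounds are $1$ and $b$.

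Write one of our horoballs as $\{\beta<0\}$, with $\beta$ a Busemann function, so that $h=-\beta$ inside it. Along any geodesic $\beta''\ge1-\beta'^2$. Thus $\beta'$ is non-decreasing and $|\beta'|\le1/2$ for a time at most $4/3$, so a geodesic spends time $O_r(1)$ in the slab $\{|\beta|\le r\}$. Also $(e^\beta)''\ge e^\beta$. So if $v\in S_x$ makes an angle $\vartheta(v)$ with $-\nabla\beta$, then for $t\ge 0$,
\begin{equation}\label{exit}
\beta(\gamma_v(t))-\beta(x)\ge\log\big(\cosh t-\cos\vartheta(v)\sinh t\big)\ge t+2\log\sin\tfrac12\vartheta(v).
\end{equation}
The last logarithm has finite moments of all orders with respect to $\sigma_x$. Flowing along $-\nabla\beta$ in each cusp gives
\begin{equation}\label{vol}
e^{-(n-1)bs}\mu\{h>r\}\le\mu\{h>r+s\}\le e^{-(n-1)s}\mu\{h>r\}\qquad(r,s\ge0).
\end{equation}
In particular $\int(1+h)^2d\mu<\infty$.

Let $J(x,y)$ be the density of $\mu$ in polar coordinates about $x\in X$, so that
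\begin{equation}\label{polar}
\int_{S_x}\int_0^\infty F(\gamma_v(t))\,dt\,d\sigma_x(v)=\int_XF(y)\frac{d\mu(y)}{J(x,y)}.
\end{equation}
Together with the invariance of $m$, this gives for $F\ge0$
\begin{equation}\label{two}
\iint\Big(\int_{[x,y]}F(x,\cdot,y)\Big)\frac{d\mu(x)\,d\mu(y)}{J(x,y)}
=\int_{SX}\int_0^\infty\!\!\int_0^\infty F\big(\gamma_u(-s),u,\gamma_u(t)\big)\,ds\,dt\,dm(u).
\end{equation}

\begin{lem}[Distortion]\label{dist}
{\rm(a)} The function $J$ is symmetric. If $p$ is an interior point of $[x,y]$, then
$$
J(x,y)=c_M\,J(x,p)J(p,y)\det(U^-+U^+),
$$
where $c_M>0$ is a constant and $U^-,U^+$ are the Hessians at $p$ of $d(x,\cdot)$ and $d(y,\cdot)$, restricted to the normal space of $[x,y]$.

{\rm(b)} If $d(x,y)\ge1$, then $|\nabla_y\log J(x,y)|\ll e^{\theta h(y)}$.

{\rm(c)} For a bounded Lipschitz function $\Phi$ on $SX$,
$$
\Big|\int_{[x,y]}\Phi-\int_{[x',y']}\Phi\Big|\ll\|\Phi\|\big(1+d(x,x')+d(y,y')\big).
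$$
\end{lem}

\begin{proof}
Parametrize $[x,y]$ by $\gamma:[0,\ell]\to X$, and let $\mathsf R(t)$ be the matrix of $R(\cdot,\gamma')\gamma'$ in a parallel orthonormal normal frame $(e_i)$. Let $A$ and $B$ be the matrix solutions of $Y''+\mathsf RY=0$ with $A(0)=B(\ell)=0$ and $A'(0)=-B'(\ell)=\mathrm{Id}$. Then $J(x,y)$ is a fixed multiple of $\det A(\ell)$, while $U^-=A'A^{-1}$ and $U^+=-B'B^{-1}$. The Wronskian $B^*A'-B'^*A$ is constant, so
\begin{equation}\label{wr}
A(\ell)=B(0)^*=B(t)^*\big(U^-(t)+U^+(t)\big)A(t)\qquad(0<t<\ell).
\end{equation}
This proves (a).

Let $\ell\ge1$. The radial derivative of $\log J(x,\cdot)$ is $\operatorname{tr}U^-(\ell)\ll1$. Now move $y$ with unit speed on the sphere about $x$, and let a dot denote the covariant derivative in this variation. The variation field $Y$ satisfies $Y'=U^-Y$ and $|Y(\ell)|=1$. Hence
\begin{equation}\label{jac}
|Y(t)|\le\frac{\sinh t}{\sinh\ell},\qquad|Y'(t)|\le\frac{b\cosh t}{\sinh\ell}.
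\end{equation}
Choose the frames with $|\dot e_i(0)|\le|Y'(0)|$. Since $\nabla_t\dot e_i=R(\gamma',Y)e_i$, we have $|\dot e_i(t)|\ll e^{t-\ell}$. As $h(\gamma(t))\le h(y)+\ell-t$, condition \eqref{hyp} gives
$$
|\dot{\mathsf R}(t)|\ll e^{\theta h(y)}e^{-(1-\theta)(\ell-t)}.
$$
The Jacobi equation yields $(B^*\dot A'-B'^*\dot A)'=-B^*\dot{\mathsf R}A$, so $\dot A(\ell)=-\int_0^\ell B^*\dot{\mathsf R}A\,dt$. By \eqref{wr}, the derivative of $\log J$ in our variation is
$$
\operatorname{tr}\big(A(\ell)^{-1}\dot A(\ell)\big)=-\int_0^\ell\operatorname{tr}\big((U^-+U^+)^{-1}\dot{\mathsf R}\big)\,dt.
$$
Since $U^-+U^+\ge2$ and $\theta<1$, part (b) follows.

By \eqref{jac}, the function $y\mapsto\int_{[x,y]}\Phi$ is locally $O(\|\Phi\|)$-Lipschitz outside the convex set $B(x,1)$, and it is bounded by $\|\Phi\|$ inside. The same holds with the endpoints exchanged. This proves (c).
\end{proof}

Fix $o\in X$ and put $\Orb=\Gamma o$. Choose $r_0\in(0,1/2]$ so that the balls $B(p,r_0)$, $p\in\Orb$, are disjoint, and $D\ge1$ so that every point of $X_0$ is within $D$ of $\Orb$. Define
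$$
w(x,y)=\begin{cases}1/J(x,y)&\text{if}\ d(x,y)\ge1,\\ 1&\text{if}\ d(x,y)<1.\end{cases}
$$
By the curvature bounds, $w\ll\min\{1,1/J\}$, and $w\asymp_r1$ at distances at most $r$. For $p\in\Orb$, Lemma \ref{dist}(b) gives
\begin{equation}\label{harnack}
w(x,y)\asymp_rw(x,p)\quad\text{if}\ d(y,p)\le r.
\end{equation}
Moreover, for $p\in\Orb$,
\begin{equation}\label{mult}
w(x,y)\asymp_rw(x,p)\,w(p,y)\quad\text{if}\ d(p,[x,y])\le r.
\end{equation}
Indeed, if $x$ or $y$ is within $r+1$ of $p$, this follows from \eqref{harnack}. Otherwise apply Lemma \ref{dist}(a) at the point of $[x,y]$ nearest to $p$, and then \eqref{harnack}. Finally, integrating over the balls $B(p,r_0)$ and using \eqref{harnack} and \eqref{polar}, we get for all $x\in X$ and $F\ge0$
\begin{equation}\label{orbit}
\sum_{p\in\Orb}w(x,p)\inf_{B(p,r_0)}F\ll\int_{S_x}\int_0^\infty F(\gamma_v(t))\,dt\,d\sigma_x(v).
\end{equation}

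To deal with points in the cusps, we attach to each $x\in X$ a set of \emph{gates}:
$$
G(x)=\begin{cases}\{p\in\Orb:d(x,p)\le D\}&\text{if}\ x\in X_0,\\ \{p\in\Orb:|\beta(p)|\le D\}&\text{if $x$ lies in our horoball $\{\beta<0\}$.}\end{cases}
$$
Then $G(gx)=gG(x)$ for $g\in\Gamma$. A segment or ray from $x$ which meets $X_0$ passes within $D$ of a gate of $x$. By \eqref{exit}, almost every ray from $x$ meets $X_0$. Put
$$
Z(x,y)=\{z\in\Gamma y:[x,z]\ \text{meets}\ X_0\}.
$$

\begin{lem}\label{gates}
For all $x,y\in X$ and $t\ge0$,
\begin{gather}
\sum_{p\in G(x)}w(x,p)\big(1+d(x,p)\big)^j\ll\big(1+h(x)\big)^j\qquad(j=0,1,2),\label{gate}\\
\sum_{z\in Z(x,y),\ t\le d(x,z)\le t+1}w(x,z)\ll1.\label{shell}
\end{gather}
\end{lem}

\begin{proof}
If $x\in X_0$, then \eqref{gate} has $O(1)$ bounded terms. Otherwise apply \eqref{orbit} with $F$ equal to $(2+d(x,\cdot))^j$ on the slab $\{|\beta|\le D+1\}$ and to zero elsewhere. The ray $\gamma_v$ spends bounded time in this slab. By \eqref{exit} it does so before time $D+1+h(x)-2\log\sin\frac12\vartheta(v)$. Integration over $v$ gives \eqref{gate}.

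If $z=gy\in Z(x,y)$, there is $p\in G(y)$ such that $q=gp$ is within $D$ of $[x,z]$. By \eqref{mult},
\begin{equation}\label{split}
w(x,z)\ll w(x,q)\,w(y,p),\qquad d(x,q)=d(x,z)-d(y,p)+O(1).
\end{equation}
The pair $(p,q)$ determines $g$, because $\Gamma$ acts freely. For fixed $p$, the points $q$ arising in \eqref{shell} lie in a shell of bounded width about $x$, so their total weight is $O(1)$ by \eqref{orbit}. Now sum over $p$ using \eqref{gate}.
\end{proof}

We need a sharper form of \eqref{mult} for segments passing very near $o$. Fix $u_0\in S_o$. Let $\C^\pm(\rho)$ be the cone of points whose direction from $o$ makes an angle at most $\rho$ with $\pm u_0$.

\begin{lem}\label{fine}
There is $\alpha\in(0,1]$, and for each small $\rho>0$ a number $\lambda\asymp1$, with the following property. If $x\in\C^-(\rho)$ and $y\in\C^+(\rho)$ are at distance at least $L:=3\log(1/\rho)$ from $o$, then $d(o,[x,y])\ll\rho$ and
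$$
w(x,y)=\big(1+O(\rho^\alpha)\big)\,\lambda\,w(x,o)\,w(o,y).
$$
\end{lem}

\begin{proof}
Let $p$ be the point of $[x,y]$ nearest to $o$. Then $d(o,p)\ll\rho$ by \eqref{angle}. By the Hessian bound for $d(y,\cdot)$, the tangent vector at $p$ is within $O(\rho)$ of $u_0$. By Lemma \ref{dist}(a),(b), it suffices to show that $\det(U^-+U^+)$ at $p$, which is $\asymp1$, varies by $O(\rho^\alpha)$ among all such segments.

Take two of them, with time zero at their points nearest to $o$. Choose normal frames at time zero which are $O(\rho)$-close, and extend them by parallel transport. Since $\|d\phi_t\|\le e^{C|t|}$, differentiation along a short path between the two initial frames, as in the proof of Lemma \ref{dist}, shows that the two curvature matrices satisfy $|\mathsf R_1(t)-\mathsf R_2(t)|\ll\rho e^{C|t|}$. The matrices $U_i=U_i^-$ solve $U_i'+U_i^2+\mathsf R_i=0$. So $E=U_1-U_2$ solves
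$$
E'=-U_1E-EU_2-(\mathsf R_1-\mathsf R_2).
$$
As $U_i\ge1$, its Hilbert--Schmidt norm satisfies $|E|'\le-2|E|+|\mathsf R_1-\mathsf R_2|$. For $0\le s\le L-2$ we have $|E(-s)|\ll1$, and therefore $|E(0)|\ll e^{-2s}+\rho e^{Cs}$. Take $s=(C+2)^{-1}\log(1/\rho)$ and $\alpha=2/(C+2)$. The same argument, with time reversed, applies to $U^+$.
\end{proof}

The last lemma turns second moments into weighted orbit counts.

\begin{lem}\label{moment}
The function $f\equiv1$ is admissible. Let $f$ be any admissible weight, let $f_t(x)$ be a Borel function of $(t,x)\in[0,\infty)\times M$ with $0\le f_t\le f$, and put $S(v)=\int_0^\infty f_t(\gamma_v(t))\,dt$. Then
$$
\int S^2dm\le4c_f\int S\,dm+2\int_M\!\int_M\!\int_0^\infty f_s(x)\sum_{z\in Z(x,y)}w(x,z)f_{s+d(x,z)}(y)\,ds\,d\mu(x)\,d\mu(y),
$$
where arbitrary lifts of $x$ and $y$ are used in the sum.
\end{lem}

\begin{proof}
For $f\equiv1$ take $\psi=h$. The times $t<1$ contribute at most $1$ to \eqref{adm}. For any other contributing time, a lift of $\gamma_v[0,t]$ lies in one horoball and $\beta(\gamma_v(t))\le\beta(x)$. Then $t\le-2\log\sin\frac12\vartheta(v)$ by \eqref{exit}, and this proves \eqref{adm}.

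Expand $S^2$ as an integral over pairs $(s,t)$. By symmetry, the local pairs contribute at most twice as much as the local pairs with $\psi(\gamma_v(t))\ge\psi(\gamma_v(s))$. For these, bound $f_t$ by $f$ and replace $v$ by $\phi_{-s}v$. By \eqref{adm} and the invariance of $\sigma_x$ under $v\mapsto-v$, each of the ranges $t>s$ and $t<s$ contributes at most $c_f\int S\,dm$.

For a pair which is not local, the segment between the times $s$ and $t$ has length at least $1$ and meets $M_0$. By symmetry take $s<t$. Replacing $v$ by $\phi_{-s}v$ and applying \eqref{polar} gives the second term.
\end{proof}

\noindent{\em Proof of Theorem \ref{main}}.

\smallskip
{\em Step 1}. We show that there is $\eta\in(0,1/2)$ such that, for every bounded Lipschitz function $\Phi$ on $SM$, every $x\in X$ and every $T\ge0$,
\begin{equation}\label{erg}
\int_{S_x}\Big|\int_0^T\Phi(\phi_tv)\,dt-T\,m(\Phi)\Big|^2d\sigma_x(v)\ll\|\Phi\|^2\big(T^{1-\eta}+1+h(x)\big)^2.
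\end{equation}
We may assume that $m(\Phi)=0$, $\|\Phi\|\le1$ and $T\ge T_0:=2D+4$. Put
$$
A^+=\int_0^T\Phi\circ\phi_t\,dt,\qquad A^-=\int_{-T}^0\Phi\circ\phi_t\,dt,\qquad W(T)=\|A^+\|_2^2,\qquad Q=\|A^+-A^-\|_2^2.
$$
By the invariance of $m$ and the parallelogram law,
\begin{equation}\label{par}
W(2T)=4W(T)-Q.
\end{equation}
So we need a lower bound for $Q$.

Let $u,v\in S_o$ with $\angle(u,v)\le3\pi/4$, and let $x=\gamma_u(-s)$, $y=\gamma_v(t)$ with $s,t\in[T,T+1]$. By \eqref{angle}, $[x,y]$ meets $B(o,2)$, so it has length at least $1$ inside $B(o,3)$. A tangent vector $\zeta$ to this part is based at distance $T+O(1)$ from both endpoints. By Lemma \ref{dist}(c),
$$
A^+(\zeta)=A^+(v)+O(1),\qquad A^-(\zeta)=A^-(u)+O(1).
$$
By \eqref{polar} and \eqref{mult},
$$
ds\,d\sigma_o(u)\,dt\,d\sigma_o(v)=w(x,o)w(o,y)\,d\mu(x)\,d\mu(y)\ll\frac{d\mu(x)\,d\mu(y)}{J(x,y)}.
$$
Now apply \eqref{two}. Since $B(o,3)$ projects to $M$ with bounded multiplicity, we obtain
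$$
\iint_{\angle(u,v)\le3\pi/4}|A^+(v)-A^-(u)|^2d\sigma_o(u)\,d\sigma_o(v)\ll Q+1.
$$
A cap of radius $\pi/4$ has measure at most $1/4$. So for any $v,v'\in S_o$, the vectors $u$ within $3\pi/4$ of both have measure at least $1/2$. Comparing $A^+(v)$ and $A^+(v')$ with $A^-(u)$ for such $u$, we find
\begin{equation}\label{ato}
\int_{S_o}|A^+-c|^2d\sigma_o\ll Q+1,\qquad\text{where}\ c=\int_{S_o}A^+d\sigma_o.
\end{equation}
By $\Gamma$-invariance the same holds at every point of $\Orb$.

Next let $x\in X$ be arbitrary, $p\in G(x)$ and $\ell=d(x,p)$. Consider the vectors $v\in S_x$ whose rays pass within $D$ of $p$. Let $y=\gamma_v(t)$ with $t\in[\ell+T,\ell+T+1]$, and let $v'\in S_p$ point to $y$. Then $[x,y]$ passes within $D$ of $p$, and $d(p,y)=T+O(1)$. Lemma \ref{dist}(c) and \eqref{mult} give
$$
A^+(v)=A^+(v')+O(1+\ell),\qquad dt\,d\sigma_x(v)\ll w(x,p)\,w(p,y)\,d\mu(y).
$$
By \eqref{polar} at $p$ and \eqref{ato}, the integral of $|A^+-c|^2$ over these $v$ is $\ll w(x,p)\big(Q+(1+\ell)^2\big)$. Summing over the gates with \eqref{gate},
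\begin{equation}\label{atx}
\int_{S_x}|A^+-c|^2d\sigma_x\ll Q+\big(1+h(x)\big)^2.
\end{equation}

Integrate \eqref{atx} over $M$. Since $A^+$ has mean zero, we get $W(T)+c^2\le C(Q+1)$ with $C\ge1$. So \eqref{par} yields
$$
W(2T)\le(4-C^{-1})W(T)+1\qquad(T\ge T_0).
$$
Write $4-C^{-1}=2^{2-2\eta}$ and iterate, starting from $[T_0,2T_0]$. This gives $W(T)\ll T^{2-2\eta}$. As $Q\le4W(T)$ and $c^2\ll Q+1$, the estimate \eqref{erg} follows from \eqref{atx}.

\smallskip
{\em Step 2}. In this step and the next, fix $x,y\in X$ and put $H=1+h(x)+h(y)$. Let $Z_T$ be the set of $z\in Z(x,y)$ with $d(x,z)\le T$. We draw two consequences of \eqref{erg} for $T\ge H^2$, in which range $H\le T^{1-\eta}$.

The first is that most of the segments are equidistributed:
\begin{equation}\label{disc}
\sum_{z\in Z_T}w(x,z)\Big|\int_{[x,z]}\Phi-d(x,z)\,m(\Phi)\Big|\ll\|\Phi\|\,T^{2-\eta}.
\end{equation}
Again assume $m(\Phi)=0$ and $\|\Phi\|\le1$. Attach to $z$ a pair $(p,q)$ as in \eqref{split}. By Lemma \ref{dist}(c), the integrals over $[x,z]$ and $[x,q]$ differ by $O(1+d(y,p))$. By Lemma \ref{dist}(c), \eqref{orbit} and \eqref{erg},
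$$
\sum_{q\in\Orb,\ d(x,q)\le T+D}w(x,q)\Big(\Big|\int_{[x,q]}\Phi\Big|+1+d(y,p)\Big)\ll T\big(T^{1-\eta}+d(y,p)\big).
$$
Multiplying by $w(y,p)$ and summing with \eqref{gate} gives \eqref{disc}.

The second concerns orbit points in the cones. Let $\rho$ be small, $L=3\log(1/\rho)$, and let $a\asymp\rho^{n-1}$ be the measure of a cap of radius $\rho$ in $S_o$. Let $N^+(t)$ be the sum of $w(o,z)$ over $z\in\Gamma y\cap\C^+(\rho)$ with $L\le d(o,z)\le t$. Define $N^-(t)$ in the same way from $\Gamma x\cap\C^-(\rho)$. We claim that
\begin{equation}\label{cone}
N^\pm(t)\le\big(1+O(\rho)\big)at+O\big(\rho^{-C}T^{1-\eta}\big)\qquad(0\le t\le T+1).
\end{equation}
It is enough to treat $N^+$. Near $o$, identify the unit tangent spheres with $S_o$ by radial parallel transport, so that $m=\mu\times\sigma_o$. Let $B=B(o,\rho^2)$. If $z$ is counted in $N^+(t)$ and $o'\in B$, then $w(o,z)=(1+O(\rho^2))/J(z,o')$ by Lemma \ref{dist}(b). Also the terminal vector of $[z,o']$ is within $\rho+C_0\rho^2$ of $-u_0$, for some constant $C_0$.

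Choose $\Theta:SM\to[0,1]$ equal to $1$ on the product of $B$ and this cap, and vanishing outside the product of $B(o,\rho^2+\rho^3)$ and the concentric cap of radius $\rho+(C_0+1)\rho^2$. We can arrange that $\|\Theta\|\ll\rho^{-3}$, and we have $m(\Theta)\le(1+O(\rho))\mu(B)a$. The $\Gamma$-translates of $B$ are disjoint. So integrating over $o'\in B$, translating each $z$ back to $y$, and using \eqref{polar}, we get
$$
\mu(B)N^+(t)\le\big(1+O(\rho)\big)\int_{S_y}\int_0^{t+1}\Theta(\phi_sv)\,ds\,d\sigma_y(v).
$$
Since $\mu(B)\asymp\rho^{2n}$, the claim follows from \eqref{erg}.

\smallskip
{\em Step 3}. We show that there is $\delta\in(0,1)$ such that, for all $x,y\in X$ and all $T\ge0$,
\begin{equation}\label{count}
N(x,y;T):=\sum_{z\in Z_T}w(x,z)\le T+O\big(T^{1-\delta}+H^2\big).
\end{equation}
Let $T_1=C_1H^2$ with $C_1$ a large constant. For $T\le T_1$ this follows from \eqref{shell}. For $T\ge T_1$ we estimate the weighted total length
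$$
P(T)=\sum_{z\in Z_T}w(x,z)\,d(x,z)
$$
by counting passages through a small box.

Fix a Lipschitz function $\chi\ge0$ on $[0,\infty)$, vanishing beyond $r_0/2$, with $\int_\R\chi(|t|)\,dt=1$. Let $\xi^\pm$ be $[0,1]$-valued, $\rho^{-2}$-Lipschitz functions of the direction from $o$, equal to $1$ on $\C^\pm(\rho-2\rho^2)$ and to $0$ outside $\C^\pm(\rho-\rho^2)$. On $SX$ define
$$
\Phi_0(u)=\chi\big(d(o,\pi u)\big)\,\xi^-\big(\gamma_u(-L)\big)\,\xi^+\big(\gamma_u(L)\big).
$$
Its $\Gamma$-translates have disjoint supports. Their sum is a function $\Phi$ on $SM$ with $\sup\Phi\ll1$ and $\|\Phi\|\ll\rho^{-2}e^{CL}\ll\rho^{-C}$. We use two facts.
\begin{itemize}
\item[(i)] If $\pi u\in B(o,1)$ and $s\ge L$, then by \eqref{angle} the points $\gamma_u(\pm L)$ and $\gamma_u(\pm s)$ subtend at $o$ an angle $O(e^{-L})$, which is at most $\rho^2$.
\item[(ii)] Along a segment as in Lemma \ref{fine}, the integral of $\chi(d(o,\cdot))$ is $1+O(\rho)$.
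\end{itemize}

Take $x'\in\C^-(\rho-3\rho^2)$ and $y'\in\C^+(\rho-3\rho^2)$ at distances from $o$ between $L+1$ and a large number $\Lambda$. By (i) and (ii), $\int_{[x',y']}\Phi_0=1+O(\rho)$. Integrate over all such pairs against $d\mu\,d\mu/J$. By Lemma \ref{fine} and \eqref{polar}, the result is at least $(1-O(\rho^\alpha))\lambda a^2(\Lambda-L-1)^2$. By \eqref{two} it is at most $(\Lambda+1)^2m(\Phi)$. Letting $\Lambda\to\infty$,
\begin{equation}\label{mass}
m(\Phi)\ge\big(1-O(\rho^\alpha)\big)\lambda a^2.
\end{equation}

Let $[x,z]^\circ$ denote $[x,z]$ with a piece of length $L+1$ removed from each end; it may be empty. By \eqref{disc} and \eqref{shell},
\begin{equation}\label{length}
m(\Phi)P(T)\le\sum_{z\in Z_T}w(x,z)\int_{[x,z]^\circ}\Phi+O\big(\rho^{-C}T^{2-\eta}\big).
\end{equation}
Writing $\Phi$ as the sum of the translates of $\Phi_0$, we bound the sum on the right by
$$
\sum_{x'\in\Gamma x,\ y'\in\Gamma y,\ d(x',y')\le T}w(x',y')\int_{[x',y']^\circ}\Phi_0.
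$$
In a non-zero term both points are at distance at least $L$ from $o$, and $d(x',o)+d(o,y')\le T+1$. Moreover $x'\in\C^-(\rho)$ and $y'\in\C^+(\rho)$ by (i). So by (ii) and Lemma \ref{fine}, this sum is at most
$$
\big(1+O(\rho^\alpha)\big)\lambda\int_{[0,T+1]}N^-(T+1-t)\,dN^+(t).
$$
Write \eqref{cone} as $N^\pm(t)\le a_1t+\Delta$. The last integral is then at most
$$
a_1\int_0^{T+1}N^+(t)\,dt+\Delta N^+(T+1)\le\tfrac12a_1^2T^2+O\big(\rho^{-C}T^{2-\eta}\big).
$$
Insert this in \eqref{length} and divide by \eqref{mass}. The factor $\lambda a^2$ cancels in the main term, leaving
$$
P(T)\le\tfrac12T^2+O\big(\rho^\alpha T^2+\rho^{-C}T^{2-\eta}\big).
$$
Choose $\rho=T^{-\eta/(C+\alpha)}$, which is small if $C_1$ is large, and put $\delta=\alpha\eta/(C+\alpha)$. Then $P(T)\le\frac12T^2+O(T^{2-\delta})$ for all $T\ge T_1$. By partial summation,
$$
N(x,y;T)\le N(x,y;T_1)+\frac{P(T)}T+\int_{T_1}^T\frac{P(t)}{t^2}\,dt,
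$$
and \eqref{count} follows.

\smallskip
{\em Step 4}. Fix $T$, write $\Psi=\Psi(T)$, and put $\tau_x=\sup\{t\in[0,T]:x\in\Omega_t\}$, with $\sup\emptyset=0$. This is a Borel function of $x$. For $t\le T$, the conditions $x\in\Omega_t$ and $t<\tau_x$ agree off the graph $\{t=\tau_x\}$, which is null for $dt\,d\mu$. So $\Psi=\int f(x)\tau_x\,d\mu$, and $S_T$ agrees almost everywhere with the function $S$ of Lemma \ref{moment} for $f_t(x)=f(x)1_{t<\tau_x}$. That lemma gives
$$
\int S_T^2\,dm\le4c_f\Psi+2\iint f(x)f(y)\int_0^{\min\{\tau_x,\tau_y\}}N(x,y;\tau_y-s)\,ds\,d\mu(x)\,d\mu(y).
$$
Now insert \eqref{count}. After symmetrizing in $x$ and $y$, its main term contributes exactly $\Psi^2$, because
$$
\int_0^{\min\{\tau_x,\tau_y\}}(\tau_x+\tau_y-2s)\,ds=\tau_x\tau_y.
$$
Its error terms contribute
$$
\ll\iint f(x)f(y)\Big(\tau_x\tau_y^{1-\delta}+\tau_y\big(1+h(x)\big)^2+\tau_x\big(1+h(y)\big)^2\Big)d\mu(x)\,d\mu(y)\ll_f\Psi^{2-\delta}+\Psi,
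$$
by H\"older's inequality. Since $\int S_T\,dm=\Psi$, this proves \eqref{var}.

If $\Psi(\infty)<\infty$, then $S_\infty$ is integrable. Otherwise, as $\Psi$ is continuous, choose $t_j$ with $\Psi(t_j)=j^{4/\delta}$. By \eqref{var},
$$
m\big\{|S_{t_j}-\Psi(t_j)|>\Psi(t_j)/j\big\}\ll_fj^{-2}.
$$
By the Borel--Cantelli lemma, $S_{t_j}(v)=\Psi(t_j)(1+O_v(1/j))$ almost everywhere. Both $S_T$ and $\Psi(T)$ are non-decreasing, and $\Psi(t_{j+1})=\Psi(t_j)(1+O(1/j))$. Since $1/j=\Psi(t_j)^{-\delta/4}$, the asymptotic formula follows.
\hfill$\Box$

\section{Excursions into the Cusps}\label{exc}

In this section $M$ is non-compact. Then $V$ is positive and continuous, and \eqref{vol} implies
\begin{equation}\label{doubling}
V(r+1)\gg V(r)\qquad(r\in\R).
\end{equation}
Integrating \eqref{erg} over $M$ shows that the time averages of every bounded Lipschitz function converge in $L^2$ to its mean. So the flow is ergodic. This gives the following zero--one law, which also lets us prescribe the starting point.

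\begin{lem}\label{zeroone}
Let $\mathcal W\subset SM$ be a Borel set such that membership of a lifted vector $v$ in $\mathcal W$ depends only on the endpoint $\gamma_v(\infty)\in\partial X$. If $m(\mathcal W)>0$, then $\sigma_x(\mathcal W\cap S_x)=1$ for every $x$.
\end{lem}

\begin{proof}
The set is flow invariant, so it has full measure, and the conclusion holds for at least one $x$. It remains to show that the images $\nu_x$ of the measures $\sigma_x$ on $\partial X$ are all equivalent. For a continuous function $F\ge0$ on $X\cup\partial X$, formula \eqref{polar} gives
$$
\int F\,d\nu_x=\lim_{r\to\infty}\frac1r\int_{B(x,r)}F(y)\frac{d\mu(y)}{J(x,y)}.
$$
Fix $x$ and $x'$. By Lemma \ref{dist}(a),(b), we have $J(x,y)\asymp_{x,x'}J(x',y)$ for $y$ outside a bounded set. Also $B(x,r)\subset B(x',r+d(x,x'))$. Hence $\nu_x$ is at most a constant multiple of $\nu_{x'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cusp}]
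Let $\mathcal W_\pm$ be the set where the upper limit in the theorem equals $\pm\infty$. Asymptotic rays stay at bounded distance from each other. So by Lemma \ref{zeroone}, it suffices to show that the appropriate set has positive measure.

If $\sum_jV(r_j)<\infty$, then $\sum_jV(r_j-k)<\infty$ for every integer $k\ge 1$, by \eqref{doubling}. The Borel--Cantelli lemma gives $m(\mathcal W_-)=1$.

Suppose that $\sum_jV(r_j)=\infty$. By \eqref{doubling}, $\sum_jV(r_j+k)=\infty$ for every $k$. So there are numbers $r_j'$ with $r_j'-r_j\to\infty$ and $\sum_jV(r_j')=\infty$. For an integer $l\ge1$ let
$$
f_t=1_{\{d(x_0,\cdot)>r_j'\}}\quad\text{for}\ t\in[j,j+1),\ 1\le j\le l,
$$
and $f_t=0$ at all other times. The function $S^{(l)}(v)=\int f_t(\gamma_v(t))\,dt$ has mean $\Psi_l=\sum_{j\le l}V(r_j')$. Apply Lemma \ref{moment} with $f\equiv1$. For given $x,y,s$ and $j$, the points $z\in Z(x,y)$ with $s+d(x,z)\in[j,j+1)$ have total weight $O(1)$, by \eqref{shell}. Therefore
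$$
\int\big(S^{(l)}\big)^2dm\ll\Psi_l+\Psi_l^2.
$$
By the Cauchy--Schwarz inequality, $m\{S^{(l)}\ge\Psi_l/2\}\gg1$ for all large $l$. So the limsup of these sets has positive measure. For $v$ in it, $S^{(l)}(v)\to\infty$, and thus $d(x_0,\gamma_v(j))>r_j'-1$ for infinitely many $j$. Hence $m(\mathcal W_+)>0$.

For the last assertion take $r_j=r(j)$. The series and the integral converge together, and $d(x_0,\gamma_v(t))-r(t)\le d(x_0,\gamma_v(j))-r_j+1$ for $t\in[j,j+1]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{loglaw}]
Fix $0<\epsilon<1$. Choose $r_j$ with $V(r_j)=j^{-1-\epsilon}$. By Theorem \ref{cusp}, $D_T(v)\le r_{\lceil T\rceil}+O_v(1)$ almost everywhere. So $V(D_T(v))\gg_vT^{-1-\epsilon}$ by \eqref{doubling}.

In the other direction, for $T=2^j$ choose $r$ with $V(r)=T^{\epsilon-1}$. Apply \eqref{var} with $f\equiv1$ to the constant family $\Omega_t=\{d(x_0,\cdot)>r\}$, for which $\Psi(T)=T^\epsilon$. We get
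$$
m\{D_T\le r\}\le m\{S_T=0\}\ll T^{-\epsilon\delta}.
$$
This is summable in $j$. By the Borel--Cantelli lemma and the monotonicity of $D_T$, we have $V(D_T(v))\ll_vT^{\epsilon-1}$ for all $T\ge1$, almost everywhere.

Thus \eqref{limit} holds $m$-almost everywhere. By \eqref{doubling} it depends only on the endpoint of the ray, so Lemma \ref{zeroone} applies. Finally, $D_T(v)$ is continuous in $T$ and tends to infinity, so it takes all large values. Hence the upper and lower limits of $D_T/\log T$ are $1/\kappa_-$ and $1/\kappa_+$. The upper limit coincides with that of $d(x_0,\gamma_v(t))/\log t$.
\end{proof}

\section{Approximation of Submanifolds}\label{app}

A geodesic which enters the $r$-neighborhood of $\Sigma$ typically stays there for a time of order $r$. So we weight the time by the reciprocal of the distance to $\Sigma$.

\begin{proof}[Proof of Theorem \ref{sub}]
Let $\varrho=d(\cdot,\Sigma)$; in this proof the constants may depend on $\Sigma$. Choose $r_*\in(0,1)$ so that $\{\varrho\le2r_*\}$ is a tubular neighborhood, and choose the horoballs so that it lies in $M_0$. Replacing $r(t)$ by $\min\{r(t),r_*\}$ does not affect the convergence of the integral, and in the convergence case it changes $r$ only on a bounded interval. So we may assume $r(t)\le r_*$.

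Suppose that the integral converges. If $\varrho(\gamma_v(t))<r(t)$ for some $t\in[j,j+1]$, then during $[j,j+2]$ the geodesic spends time at least $r(j)$ in $\{\varrho<2r(j)\}$. This set has measure $\ll r(j)^k$, so the event has probability $\ll r(j)^{k-1}$. The Borel--Cantelli lemma finishes this case.

Suppose that the integral diverges. Let $f=1/\varrho$ on $\{0<\varrho<r_*\}$ and $f=0$ elsewhere. We check that $f$ is admissible with $\psi=-\varrho$. It is integrable because $k\ge2$, and $h=0$ on its support. Let $x$ satisfy $0<\varrho(x)=\epsilon<r_*$. Since $x\in M_0$, a pair $(0,t)$ with $t>0$ is local only if $t<1$. So by \eqref{polar}, the left side of \eqref{adm} is
$$
\ll\int_{B(x,1)\cap\{\varrho\le\epsilon\}}\frac{d\mu(y)}{\varrho(y)\,d(x,y)^{n-1}},
$$
where the integral is taken in $X$. On $B(x,\epsilon/2)$ we have $\varrho\ge\epsilon/2$, so this ball contributes $O(1)$. For $\epsilon/2\le s\le1$, tubular coordinates give
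$$
\int_{B(x,2s)\cap\{\varrho\le\epsilon\}}\frac{d\mu}{\varrho}\ll\epsilon^{k-1}s^{n-k}.
$$
So the shell $\{s\le d(x,\cdot)<2s\}$ contributes $O((\epsilon/s)^{k-1})$. The sum over $s=2^i\epsilon$, $i\ge-1$, is bounded, and thus $f$ is admissible.

Apply Theorem \ref{main} with $\Omega_t=\{\varrho<r(t)\}$. Here
$$
\Psi(T)\asymp\int_0^Tr(t)^{k-1}dt\to\infty.
$$
So for almost every $v$, the quantity $S_T(v)$ is finite for every $T$ and tends to infinity with $T$. For such $v$ we have $\gamma_v(t)\in\Omega_t$ at arbitrarily large times.
\end{proof}

\end{document}
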